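\documentclass[journal,11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\muT}{\mu_{\mathrm{T}}}
\newcommand{\muR}{\mu_{\mathrm{R}}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Minimum Energy per Bit in Cache-Aided Interference Networks: Beyond the Beamforming Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimum energy per bit in a phase-fading interference network with $L$ transmitters, $K$ receivers and a cache at every node. Known schemes turn $\lambda$ copies of the library, stored across the transmitters, into a beamforming gain of $\lambda$. Hachem, Niesen and Diggavi conjectured that these schemes are approximately optimal for all $K$ and $L$. We disprove this conjecture. With $n$ transmitters, receivers and files, and no receiver caches, two uncoded copies reduce the energy from order $n$ to $O(n^{2/3})$, and $O(\log^3 n)$ copies bring it within a constant factor of full transmitter cooperation. For general parameters and arbitrary codes, we characterize the minimum energy to within a polylogarithmic factor whenever $\lambda$ is at least logarithmic in $\min\{K,L\}$, and to within a constant factor when the network is also sufficiently loaded. For overloaded networks with caches at the transmitters only, we obtain the exact asymptotic value.
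\end{abstract}

\section{Introduction}

Storing popular content near its users allows a network to trade memory for communication resources. The information-theoretic study of this exchange began with Maddah-Ali and Niesen \cite{MN14}, who showed that receiver caches let one coded transmission serve many users with different demands. Their framework was subsequently carried over to interference networks with caches at the transmitters \cite{MN15} or at both ends \cite{NMA17,XTL17,HND18a}. These works concern high signal-to-noise ratios (SNR), where bandwidth is the scarce resource.

At low SNR the scarce resource is energy, and the natural measure is the capacity per unit energy \cite{Verdu90}. Hachem, Niesen and Diggavi initiated its study for cache-aided interference networks in \cite{HND18b}. They proposed a separation-based strategy, in which each message is beamformed to its receivers by the transmitters that store it. They proved that this strategy is optimal to within a factor of $12$ for one transmitter and $64$ for one receiver, and conjectured that it is approximately optimal for all numbers of transmitters and receivers.

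The conjecture reflects a natural principle. A bit known to $\lambda$ transmitters can be combined coherently over only $\lambda$ antennas, so the array gain of all $L$ antennas should require each transmitter to store a constant fraction of the library. We show that this principle fails when there are many receivers.

\subsection{The Considered Cache-Aided Network}

We adopt the model of \cite{HND18b}. A library of $N$ files is served by $L$ single-antenna transmitters to $K$ single-antenna receivers. Each transmitter stores a fraction $\muT$ of the library and each receiver a fraction $\muR$. The channel gains have unit magnitude and independent uniform phases, which all nodes learn causally. There is no output feedback, and there are no links between transmitters or between receivers. The quantity of interest, $\En^*$, is the least total transmit energy needed to serve the worst-case demands, divided by the file size.

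Our results are expressed through the parameters
\begin{equation}
\label{eq:parameters}
\theta=\min\{1,2(1-\muR)\},\quad
\lambda=\min\Big\{L,\frac{L\muT}{\theta}\Big\},\quad
s=\min\Big\{K,N,\frac{1}{\muR}\Big\},\quad
\Gamma=\min\Big\{s,\frac{L}{\lambda}\Big\}.
\end{equation}
For $\muR\leq 1/2$ we have $\theta=1$, and $\lambda=L\muT$ is the number of copies of the library that the transmitters can hold. The parameter $s$ is the effective number of users that remains after coded multicasting.

\subsection{Main Results and Contributions}

\subsubsection{Caches at Both Ends}
For every integer $r$ with $1\leq r\leq\lambda$, we show that
\begin{equation}
\nonumber
c_1\,\theta\Big(\frac{s}{L}+\frac{1}{\lambda}\Big)\;\leq\;\En^*\;\leq\; c_2\,\theta\,\Gamma^{\frac{2}{r+1}}\Big(\frac{s}{L}+\frac{r^3}{\lambda}\Big),
\end{equation}
where $c_1,c_2>0$ are absolute constants. The choice $r=1$ amounts to beamforming and multicasting, and leaves a gap of order $\Gamma$. A logarithmic $r$ reduces the gap to order $\log^3(2\Gamma)$, and to a constant if the term $s/L$ dominates. The scheme uses uncoded placement, while the lower bound holds for all codes.

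The scheme rests on the following observation. If $q$ transmitters send independent symbols simultaneously, each with energy of order $1/q$, then every receiver obtains a useful linear measurement of all $q$ symbols, at a total energy of order one. Side information is therefore cheap to create. A further transmitter, which stores the data of all $q$ senders, can compute these measurements and exploit them through coded multicasting. Its multicast messages can in turn be treated in the same manner by a transmitter that stores a still larger block. Each repetition takes one more copy of the library.

\subsubsection{Caches at the Transmitters Only}
For $\muR=0$, we show that a single copy of the library gives exactly $\En^*=s\ln 2$. With $\log^3(2L)$ copies and $s\gg L$, we obtain $\En^*=(1+o(1))(s/L)\ln 2$. This is the energy needed by one $L$-antenna transmitter that holds the entire library.

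\subsubsection{Related Works}
The closest work is \cite{HND18b}, and we are not aware of a later improvement on its bounds. Energy and beamforming gains in cache-aided broadcast channels are studied in \cite{AG18,BM18}, where a single transmitter has access to all files.

Our proofs use several known ideas. Waiting for favorable channel states appears in \cite{HND18b} and in ergodic interference alignment \cite{NGJV12}. Turning overheard signals into messages for ever larger groups of receivers is the principle of Maddah-Ali and Tse \cite{MT12}, and quantized versions of such signals are multicast in \cite{YKGY13}. There, the purpose is to recover degrees of freedom from outdated channel knowledge. Our multicast groups follow the partition designs of \cite{YCTC17,TR18}, and our messages are Wyner--Ziv descriptions \cite{WZ76}. The recursion is reminiscent of hierarchical cooperation \cite{OLT07}, although our nodes exchange no data. Section \ref{sec:tx_only} also uses quantized precoded signals, as in the downlink scheme of \cite{SSPS09}. The lower bounds combine the cut-set argument of \cite{MN14}, Sato's use of correlated noise \cite{Sato78}, and the cuts through subsets of transmitters used in \cite{ND13,HND18b}.

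\section{Problem Setting}
\label{sec:setting}

We write $[n]=\{1,\ldots,n\}$, and $\log$ denotes the base-$2$ logarithm. At time $t$, receiver $k\in[K]$ observes
\begin{equation}
\label{eq:channel}
Y_k(t)=\sum_{\ell=1}^{L}g_{k\ell}(t)X_\ell(t)+Z_k(t).
\end{equation}
The noise samples $Z_k(t)$ are i.i.d. $\CN(0,1)$. The gains $g_{k\ell}(t)$ are i.i.d. uniform on the unit circle, and the matrix $\mathbf{G}(t)=(g_{k\ell}(t))$ is revealed to all nodes at time $t$. The library $W=(W_1,\ldots,W_N)$ consists of independent files, each uniform on $\{0,1\}^F$.

\subsection{Placement Phase}
Before the demands are known, transmitter $\ell$ stores a function $\mathcal{P}_\ell$ of the library of size $\muT NF$ bits, and receiver $k$ stores a function $\mathcal{U}_k$ of size $\muR NF$ bits. Here $\muT\in(0,1]$ and $\muR\in[0,1)$, and sizes are understood up to $o(F)$ bits. A placement is \emph{uncoded} if each cache is a subset of the library bits. We assume that $\lambda\geq1$, which holds whenever the transmitters can jointly store the library.

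\subsection{Delivery Phase}
Receiver $k$ requests $W_{d_k}$, and the vector $\mathbf{d}=(d_1,\ldots,d_K)$ becomes known to all nodes. Transmitter $\ell$ sends $T$ symbols, each determined by $\mathcal{P}_\ell$, $\mathbf{d}$ and the channel matrices revealed so far, subject to $\sum_t|X_\ell(t)|^2\leq PT$. Receiver $k$ estimates $W_{d_k}$ from its cache, its outputs and the channel matrices.

\subsection{Energy per Bit}
A rate $R=F/T$ is achievable at power $P$ if, along a sequence of codes with $F\to\infty$, the error probability vanishes for every demand vector and every receiver. Let $R^*(P)$ be the supremum of such rates. The \emph{minimum energy per bit} is
\begin{equation}
\nonumber
\En^*=\lim_{P\to0}\frac{LP}{R^*(P)}.
\end{equation}
The limit exists because inserting idle time shows that the ratio is monotone in $P$. The capacity per unit energy of \cite{HND18b} equals $L/\En^*$.

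\section{Main Results}
\label{sec:results}

We state the general result first, and then sharpen it for networks without receiver caches.

\subsection{Caches at Both Ends}

\begin{theorem}
\label{th:general}
Consider the network of Section \ref{sec:setting}, with the parameters in \eqref{eq:parameters}. For every integer $r$ with $1\leq r\leq\lambda$, a scheme with uncoded placement achieves
\begin{equation}
\label{eq:upper}
\En^*\leq 2\cdot10^4\;\theta\,\Gamma^{\frac{2}{r+1}}\Big(\frac{s}{L}+\frac{r^3}{\lambda}\Big).
\end{equation}
Moreover, under arbitrary placement and delivery,
\begin{equation}
\label{eq:lower}
\En^*\geq\En_{\mathrm{lb}}\triangleq\frac{\theta}{70}\Big(\frac{s}{L}+\frac{1}{\lambda}\Big).
\end{equation}
\end{theorem}

Theorem \ref{th:general} is proved in Section \ref{sec:general}. We have not tried to optimize its constants.

\begin{corollary}
\label{cor:gap}
There is an absolute constant $c$ for which the following statements hold.
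\begin{enumerate}
\item For all parameters, $\En^*/\En_{\mathrm{lb}}\leq c\,\Gamma^{2/\lambda}\log^3(2\Gamma)$.
\item If $\lambda\geq\log(2\Gamma)$, then $\En^*/\En_{\mathrm{lb}}\leq c\log^3(2\Gamma)$.
\item If $\lambda\geq\log(2\Gamma)$ and $s\lambda\geq L\log^3(2\Gamma)$, then $\En^*/\En_{\mathrm{lb}}\leq c$ and $\En^*=\Theta(\theta s/L)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $r=\lfloor\min\{\lambda,\log(2\Gamma)\}\rfloor$. Then $r^3\leq\log^3(2\Gamma)$. The factor $\Gamma^{2/(r+1)}$ is at most $4$ if $\lambda\geq\log(2\Gamma)$, and at most $\Gamma^{2/\lambda}$ otherwise. In the third case we also have $r^3/\lambda\leq s/L$.
\end{proof}

The bound $\En^*\geq\theta s/(70L)$ holds even for $\muT=1$. In the third case, therefore, giving the whole library to every transmitter would save no more than a constant factor.

\subsection{Caches at the Transmitters Only}

\begin{theorem}
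\label{th:tx_only}
Let $\muR=0$, so that $s=\min\{K,N\}$ and $\lambda=L\muT$. If $\lambda=1$, then $\En^*=s\ln2$. Furthermore, for every $\eta>0$ there is a constant $\lambda_\eta$, depending only on $\eta$, such that $\lambda\geq\max\{\lambda_\eta,2\log(2L)\}$ implies
\begin{equation}
\label{eq:tx_only}
\frac{s}{L}\ln2\;\leq\;\En^*\;\leq\;(1+\eta)\frac{s}{L}\ln2+4\cdot10^4\Big(1+\frac{\log^3(2L)}{\lambda}\Big).
\end{equation}
In particular, if $L\to\infty$, $s/L\to\infty$ and $\lambda\geq\log^3(2L)$, then $\En^*=(1+o(1))(s/L)\ln2$.
\end{theorem}

The proof is given in Section \ref{sec:tx_only}. The scheme behind \eqref{eq:tx_only} stores coded content in part of the transmitter memory.

\subsection{Tradeoff Between Transmitter Cache Size and Energy}

For $\muR=0$ and integer $\lambda$, the better of the two schemes in \cite[Ths. 1 and 2]{HND18b} has energy per bit
\begin{equation}
\nonumber
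\En_{\mathrm{sep}}=\frac{s}{\lambda}\ln2 .
\end{equation}
Memory-sharing does not lower this value, since $1/\lambda$ is convex. Table \ref{tab:tradeoff} compares it with Theorems \ref{th:general} and \ref{th:tx_only}.

\begin{table}[h]
\centering
\caption{Energy per bit for $K=L=N=n\to\infty$ and $\muR=0$.}
\label{tab:tradeoff}
\begin{tabular}{c|c|c}
Copies $\lambda$ & $\En_{\mathrm{sep}}$ & $\En^*$\\ \hline
$1$ & $n\ln2$ & $n\ln2$\\
$2$ & $\Theta(n)$ & $O(n^{2/3})$\\
any fixed integer & $\Theta(n)$ & $O(n^{2/(\lambda+1)})$\\
$\lceil\log(2n)\rceil$ & $\Theta(n/\log n)$ & $O(\log^2n)$\\
$\lceil\log^3(2n)\rceil$ & $\Theta(n/\log^3n)$ & $\Theta(1)$
\end{tabular}
\end{table}

\begin{corollary}
The conjecture of \cite[Sec. III-C]{HND18b} is false. For $K=L=N=n$ and $\muR=0$, the ratio $\En_{\mathrm{sep}}/\En^*$ is $\Omega(n^{1/3})$ when $\lambda=2$, and $\Omega(n/\log^3n)$ when $\lambda=\lceil\log(2n)\rceil$.
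\end{corollary}

By \eqref{eq:lower}, this ratio is $O(n)$ for every $\lambda$. The second example is thus extremal up to logarithmic factors.

\section{Caches at Both Ends: Proof of Theorem \ref{th:general}}
\label{sec:general}

An informal example explains the case of two copies. Let $K=L=N=\kappa q$, and suppose that $q$ transmitters each store a fraction $1/q$ of a block of every file. They send their parts of a requested file simultaneously, with a total received SNR of $\kappa$. Each receiver thereby obtains a noisy version of a fraction $1/q$ of the block, in a rotated basis. Doing this for all $K$ files costs an energy of order $K\kappa/q=\kappa^2$ per bit. A transmitter that stores the entire block can now serve $\kappa$ receivers with each multicast message, at an energy of order $K/\kappa$. The SNR of $\kappa$ keeps the noise bounded when a receiver cancels $\kappa-1$ terms. Setting $\kappa=K^{1/3}$ gives a total of order $K^{2/3}$.

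\subsection{Preliminaries}

In the \emph{selectable network}, the input-output relation is \eqref{eq:channel}, but the code chooses the channel matrices. For each demand vector, it specifies a sequence of $O(F)$ matrices with unit-magnitude entries, taken from a finite set that does not depend on $F$.

\begin{lemma}
\label{lem:select}
Suppose that a sequence of codes for the selectable network has vanishing error probability, and that each transmitter spends energy at most $\En F/L$. Then $\En^*\leq\En$.
\end{lemma}

The proof is in Appendix \ref{app:select}, and all schemes below are described for the selectable network. We also need Gaussian Wyner--Ziv coding in a form that specifies the law of the quantization error. A proof is included in Appendix \ref{app:wz}.

\begin{lemma}
\label{lem:wz}
Fix $\sigma^2,\tau,D>0$ and $R>\log(1+\tau/D)$, and let $\mathbf{V}\sim\CN(0,\sigma^2\mathbf{I}_n)$. Using shared randomness, an encoder can map $\mathbf{V}$ to a vector $\mathbf{U}$ and an $nR$-bit label such that, as $n\to\infty$:
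\begin{enumerate}
\item The expected total variation distance between the law of $\mathbf{U}$ given $\mathbf{V}$ and $\CN(\mathbf{V},D\mathbf{I}_n)$ vanishes.
\item If $(\mathbf{V},\mathbf{S})$ is independent of the shared randomness and $\mathbf{V}-\mathbf{S}\sim\CN(0,\tau\mathbf{I}_n)$, then $\mathbf{U}$ can be recovered from the label and $\mathbf{S}$ with vanishing error probability.
\end{enumerate}
\end{lemma}

Our schemes use a number of random codebooks and quantizers that does not depend on $F$. All are drawn independently and are known to all nodes. Energies concentrate by the law of large numbers, and a transmitter about to exceed its budget falls silent, which is counted as an error. Since there are finitely many demand vectors, one realization of the shared randomness can be fixed for all of them. We ignore the rounding of lengths.

Finally, we fix the design used for multicasting. For $\mathbf{a}\in\Z_q^\kappa$, $l\in\Z_q$ and $u\in[\kappa]$, let $\pi_u(\mathbf{a},l)$ be obtained from $\mathbf{a}$ by adding $l$ to every coordinate except the $u$-th. Then:
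\begin{itemize}
\item[(D1)] For $u'\neq u$, the $u'$-th coordinate of $\pi_u(\mathbf{a},l)$ is $a_{u'}+l$.
\item[(D2)] For each $(u,v)\in[\kappa]\times\Z_q$, the map $\mathbf{a}\mapsto\pi_u(\mathbf{a},v-a_u)$ is a bijection of $\Z_q^\kappa$.
\end{itemize}
The second property holds because the image retains $a_u$, and hence determines the shift.

\subsection{Achievability of Theorem \ref{th:general}}

\subsubsection{Placement Phase}
\label{sec:placement}
Every receiver stores the first $(1-\theta)F$ bits of every file. The remaining $\theta F$ bits are called \emph{active}. The memory left at a receiver suffices for a fraction $\min\{\muR,1/2\}$ of the active bits. Let $m_0$ be the least power of two with $m_0\geq s$.

The transmitter placement is described by a tree, which depends only on $L$, $m_0$, $\lambda$ and $r$. Define
\begin{equation}
\nonumber
\beta=\lfloor\lambda/r\rfloor,\qquad \Gamma_0=\min\{m_0,L/\lambda\},\qquad \gamma=\Gamma_0^{1/(r+1)} .
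\end{equation}
Let $Q$ be the largest power of two with $Q\leq L/\beta$, and let $\bar\kappa$ be the least power of two with $\bar\kappa\geq2\gamma$. These choices give
\begin{equation}
\label{eq:basic}
\beta\geq\frac{\lambda}{2r},\qquad \beta Q>\frac{L}{2},\qquad 2\leq2\gamma\leq\bar\kappa<4\gamma .
\end{equation}
Put $m_j=\max\{1,m_0\bar\kappa^{-j}\}$. The depth $J$ of the tree is the smaller of $r-1$ and the first $j\geq 0$ with $m_j=1$. For $j\in[J]$, set
\begin{equation}
\nonumber
\kappa_j=m_{j-1}/m_j\in[2,\bar\kappa],\qquad q_j=\min\{m_j,Q\}.
\end{equation}
Both are powers of two, and $q_j$ divides $m_j$. The leaves are at level $0$, the root is at level $J$, and each node at level $j\geq1$ has $q_j$ children.

Each node has a \emph{share} of every file. The root's share consists of the active bits, and each node's share is divided equally among its children. Form $Q$ disjoint \emph{clusters} of $\beta$ transmitters, numbered from $0$. The root is assigned to cluster $0$, and the $i$-th child of any node, counted from $0$, is assigned to cluster $i$. A transmitter stores the shares of all nodes assigned to its cluster. Siblings thus occupy disjoint clusters, and each active bit is stored at no more than $(J+1)\beta\leq\lambda$ transmitters.

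To balance the load, we first split the active part of every file into $L$ equal segments. The whole scheme is run on each segment, with a different cyclic shift of the transmitter indices. Each transmitter then stores at most $\lambda\theta NF/L\leq\muT NF$ bits, and asymptotically spends a fraction $1/L$ of the energy. We describe the scheme for one segment.

If $s=\min\{K,N\}$, the receivers store nothing further. Otherwise $s=1/\muR>1$, so that $1/m_0\leq\min\{\muR,1/2\}$. In this case let $q=m_0$ and $\kappa=\lceil K/q\rceil$, and give the receivers distinct labels $(u,v)\in[\kappa]\times\Z_q$. Each leaf's share of each file $W_d$ is split into equal pieces $W_d[\mathbf{c}]$, $\mathbf{c}\in\Z_q^\kappa$. Receiver $(u,v)$ stores the pieces with $c_u=v$, which form a fraction $1/m_0$ of the active bits.

\subsubsection{Delivery Phase}
An \emph{$(m,b)$-pattern} is a finite list of partitions of the receivers, each into $m$ labeled and possibly empty groups. Each partition has a positive weight, and the weights sum to at most $b$.

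Consider a node whose share has $F'$ bits per file. It \emph{holds} the pattern if, for each partition of weight $w$ and each group in it, the node has a message of $wF'$ bits. The messages must be computable from its share, the demands and the shared randomness. They are \emph{delivered} if, in every partition, every receiver learns the message of its own group. A node can compute all messages of its descendants.

We first arrange for all leaves to hold the same $(m_0,1)$-pattern, whose delivery satisfies the demands. If $s=\min\{K,N\}$, we use a single partition, which groups the receivers by demand. The message of a group is the leaf's share of the requested file. Here and below, empty groups receive zero messages.

In the other case, there is a partition of weight $q^{-\kappa}$ for each $\mathbf{a}\in\Z_q^\kappa$. Its $l$-th group is $\{(u,a_u+l):u\in[\kappa]\}$, with message
\begin{equation}
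\label{eq:xor}
\bigoplus_{u\in[\kappa]}W_{d_{(u,a_u+l)}}\big[\pi_u(\mathbf{a},l)\big],
\end{equation}
where unused labels are omitted. By (D1), each member of the group knows all terms but its own. By (D2), it obtains every piece of its file as $\mathbf{a}$ varies.

The next lemma is the main step. It passes the delivery task from the children of a node to the node itself, while dividing the number of groups by $\kappa$.

\begin{lemma}
\label{lem:merge}
Let $m=p\kappa q$ for positive integers $p,\kappa,q$ with $\kappa\geq2$, and let $\nu\in(0,1]$. Consider a node with a share of $F'$ bits per file. Suppose that its $q$ children occupy disjoint clusters of $\beta$ transmitters and hold the same $(m,b)$-pattern, each with its own messages. After transmissions of total energy at most
\begin{equation}
\label{eq:merge_energy}
\frac{2b\kappa}{\nu}\cdot\frac{m}{\beta q}\cdot F',
\end{equation}
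the node holds an $(m/\kappa,(1+3\nu)b)$-pattern with the following property. If its messages are delivered, then so are those of all the children, except with vanishing probability. The new pattern depends only on the old pattern and on $p,\kappa,q,\nu$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $q$-th root of unity, and set
\begin{equation}
\nonumber
\rho=\frac{\kappa}{\nu},\qquad \nu'=\frac{\kappa-1}{\rho}<\nu,\qquad R_0=\log\Big(1+\frac{1}{1+\nu}\Big),\qquad R_1=\log(2+\nu).
\end{equation}
Since $R_0\geq\log(3/2)$ and $R_1-R_0=\log(1+\nu)$, we have
\begin{equation}
\label{eq:rates}
1/R_0<2,\qquad R_1/R_0\leq1+3\nu .
\end{equation}
The partitions of the old pattern are treated separately. Fix one, of weight $w$. Arrange its groups into $p$ batches, and label the groups of each batch by $(u,v)\in[\kappa]\times\Z_q$. The following steps are performed for each batch, in separate channel uses.

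\emph{Encoding at the children:} Let $\mathcal{C}=\{\mathbf{c}\in\Z_q^\kappa:c_1=0\}$, and let $\mathbf{1}$ be the all-ones vector. The lines $\{\mathbf{c}+l\mathbf{1}:l\in\Z_q\}$, $\mathbf{c}\in\mathcal{C}$, partition $\Z_q^\kappa$. Child $i\in\Z_q$ splits its message for group $(u,v)$, which has $wF'/q$ bits, into equal parts indexed by $\mathbf{c}\in\mathcal{C}$. Each part is encoded by its own i.i.d. $\CN(0,1)$ codebook of rate $R_0$ into a codeword $\mathbf{x}_{u,v,\mathbf{c},i}$ of length
\begin{equation}
\nonumber
n=\frac{wF'}{q^\kappa R_0}.
\end{equation}
Define the \emph{measurements}
\begin{equation}
\label{eq:measurement}
\mathbf{y}_{u,v}[\mathbf{c}+l\mathbf{1}]=\frac{1}{\sqrt q}\sum_{i\in\Z_q}\omega^{li}\,\mathbf{x}_{u,v,\mathbf{c},i},\qquad \mathbf{c}\in\mathcal{C},\ l\in\Z_q .
\end{equation}
The codebooks are independent of the children's messages, and the transform is unitary. The measurements are therefore independent $\CN(0,\mathbf{I}_n)$ vectors.

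\emph{Creating side information:} For each $(u,v,\mathbf{c})$ we use a block of $n$ channel uses. In this block, every transmitter of child $i$ sends $\beta^{-1}\sqrt{\rho/q}\,\mathbf{x}_{u,v,\mathbf{c},i}$, and all transmitters outside the $q$ clusters are silent. The gain from the transmitters of child $i$ to a receiver in group $(u',v')$ is chosen as $\omega^{li}$, where $l=v'-c_{u'}$. The other gains are set to one. After dividing by $\sqrt\rho$, this receiver has $\mathbf{y}_{u,v}[\mathbf{c}+l\mathbf{1}]$ in Gaussian noise of variance $1/\rho$.

Consequently, a receiver in group $(u',v')$ has a noisy copy of every measurement of its batch whose index has $u'$-th coordinate $v'$. Its copies come from different blocks, so their noises are independent. The mean energy per channel use is $q\beta\cdot\rho/(\beta^2q)=\rho/\beta$. Over all batches, the mean energy is
\begin{equation}
\nonumber
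m\,q^{\kappa-1}\,n\,\frac{\rho}{\beta}=\frac{w\kappa}{\nu R_0}\cdot\frac{m}{\beta q}\cdot F' .
\end{equation}
Summing over the partitions and using \eqref{eq:rates} gives \eqref{eq:merge_energy}.

\emph{Encoding at the parent:} For $\mathbf{a}\in\Z_q^\kappa$ and $l\in\Z_q$, the parent computes
\begin{equation}
\label{eq:sum}
\mathbf{V}(\mathbf{a},l)=\sum_{u\in[\kappa]}\mathbf{y}_{u,a_u+l}\big[\pi_u(\mathbf{a},l)\big].
\end{equation}
It applies Lemma \ref{lem:wz} with $\sigma^2=\kappa$, $\tau=1+\nu'$, $D=1$ and rate $R_1>\log(2+\nu')$, obtaining a vector $\mathbf{U}(\mathbf{a},l)$ and a label. This label is its message for the union of the groups $(u,a_u+l)$, $u\in[\kappa]$.

For fixed $\mathbf{a}$, these unions, taken over all $l$ and all batches, partition the receivers into $pq=m/\kappa$ groups. The weight of this partition is $nR_1/F'=wq^{-\kappa}R_1/R_0$. By \eqref{eq:rates}, the $q^\kappa$ new partitions have total weight at most $(1+3\nu)w$.

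\emph{Decoding:} Consider a receiver in group $(u,v)$, and suppose that it has its messages from the parent. Fix $\mathbf{a}$ and put $l=v-a_u$. By (D1), every term of \eqref{eq:sum} other than the $u$-th has an index whose $u$-th coordinate is $v$. The receiver has noisy copies of these $\kappa-1$ terms. Their sum $\mathbf{S}(\mathbf{a})$ satisfies
\begin{equation}
\nonumber
\mathbf{V}(\mathbf{a},l)-\mathbf{S}(\mathbf{a})=\mathbf{y}_{u,v}[\pi_u(\mathbf{a},l)]-\mathbf{N}(\mathbf{a}),\qquad \mathbf{N}(\mathbf{a})\sim\CN(0,\nu'\mathbf{I}_n).
\end{equation}
The right-hand side is $\CN(0,(1+\nu')\mathbf{I}_n)$, so the receiver recovers $\mathbf{U}(\mathbf{a},l)$ by the second part of Lemma \ref{lem:wz}.

The quantizers use independent randomness. By the first part of that lemma, up to a vanishing total variation distance, we may therefore write $\mathbf{U}(\mathbf{a},l)=\mathbf{V}(\mathbf{a},l)+\mathbf{Q}(\mathbf{a})$, where the $\mathbf{Q}(\mathbf{a})$ are $\CN(0,\mathbf{I}_n)$ vectors independent of each other, of the children's messages and codebooks, and of the channel noise. The receiver forms
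\begin{equation}
\label{eq:clean}
\mathbf{U}(\mathbf{a},l)-\mathbf{S}(\mathbf{a})=\mathbf{y}_{u,v}[\pi_u(\mathbf{a},v-a_u)]+\mathbf{Q}(\mathbf{a})-\mathbf{N}(\mathbf{a}).
\end{equation}
By (D2), each measurement occurs in exactly one of the sums \eqref{eq:sum}. Hence the vectors $\mathbf{N}(\mathbf{a})$ are independent, and \eqref{eq:clean} provides every $\mathbf{y}_{u,v}[\cdot]$ once, in independent white Gaussian noise of variance $1+\nu'$. Inverting \eqref{eq:measurement} gives each $\mathbf{x}_{u,v,\mathbf{c},i}$ in white Gaussian noise of the same variance. As $R_0<\log(1+1/(1+\nu'))$, all these codewords are decoded with vanishing error probability.
\end{proof}

We apply Lemma \ref{lem:merge} at every node of levels $j=1,\ldots,J$ in turn, with $m=m_{j-1}$, $\kappa=\kappa_j$, $q=q_j$, $p=m_j/q_j$ and
\begin{equation}
\label{eq:nu}
\nu=\nu_j\triangleq\frac16\Big(\frac1r+\frac{1}{j(j+1)}\Big).
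\end{equation}
Since $\sum_j\nu_j\leq1/3$, the total weight never exceeds $\prod_j(1+3\nu_j)\leq e$. The nodes at level $j$ thus hold a common $(m_j,e)$-pattern.

Finally, the root's cluster sends its messages one at a time over the all-ones channel matrix. It uses a Gaussian code of rate $1$ at a received SNR of $2$, which costs $2/\beta$ per message bit. The receivers then decode from the root down to the leaves. There are finitely many decoding steps, so the total error probability vanishes.

\subsubsection{Achievable Energy per Bit}
We record the outcome in a form that will also serve in Section \ref{sec:tx_only}.

\begin{lemma}
\label{lem:tree}
Let $m_0$ be a power of two and let $r$ be an integer with $1\leq r\leq\lambda\leq L$. If the leaves of the above tree hold a common $(m_0,1)$-pattern, their messages can be delivered with energy at most
\begin{equation}
\nonumber
4200\;\Gamma_0^{\frac{2}{r+1}}\Big(\frac{m_0}{L}+\frac{r^3}{\lambda}\Big)
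\end{equation}
per bit of the root's share of one file.
\end{lemma}
\begin{proof}
Considering the cases $q_j=Q$ and $q_j=m_j$ separately, \eqref{eq:basic} gives
\begin{equation}
\nonumber
\frac{m_{j-1}}{\beta q_j}\leq\frac{2m_{j-1}}{L}+\frac{2r\bar\kappa}{\lambda}.
\end{equation}
We have $m_{j-1}\leq2^{1-j}m_0$, and \eqref{eq:nu} gives $1/\nu_j\leq6\min\{j(j+1),r\}$. The shares at each level partition the root's share. Using $\sum_{j\geq1}j(j+1)2^{1-j}=16$, all applications of Lemma \ref{lem:merge} together cost at most
\begin{equation}
\nonumber
\sum_{j=1}^{J}\frac{2e\bar\kappa}{\nu_j}\Big(\frac{2m_{j-1}}{L}+\frac{2r\bar\kappa}{\lambda}\Big)
\leq384e\,\bar\kappa\,\frac{m_0}{L}+24e\,\bar\kappa^2\,\frac{r^3}{\lambda}
\leq1536e\,\gamma^2\Big(\frac{m_0}{L}+\frac{r^3}{\lambda}\Big).
\end{equation}
For the root, $\bar\kappa^{r-1}\geq2^{r-1}\Gamma_0/\gamma^2$ implies $m_J\leq1+2^{1-r}\gamma^2m_0/\Gamma_0$. Moreover, $r2^{1-r}\leq1$ and $m_0/(\Gamma_0\lambda)=\max\{1/\lambda,m_0/L\}$. Its transmissions therefore cost at most
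\begin{equation}
\nonumber
\frac{2e\,m_J}{\beta}\leq\frac{4e\,r\,m_J}{\lambda}\leq4e\Big(\frac r\lambda+\gamma^2\max\Big\{\frac1\lambda,\frac{m_0}{L}\Big\}\Big)\leq8e\,\gamma^2\Big(\frac{m_0}{L}+\frac{r^3}{\lambda}\Big).
\end{equation}
The claim follows from $1544e<4200$.
\end{proof}

In our scheme $m_0<2s$ and $\Gamma_0\leq2\Gamma$, and each file has $\theta F$ active bits. Lemmas \ref{lem:select} and \ref{lem:tree} now give \eqref{eq:upper}.

\subsection{Converse of Theorem \ref{th:general}}

We use two bounds, proved in Appendix \ref{app:converse}. The first allows the transmitters to cooperate fully. The second retains only one receiver, and is a variant of the single-receiver converse of \cite{HND18b}.

\begin{lemma}
\label{lem:converse}
For every integer $j$ with $1\leq j\leq\min\{K,N\}$ and every $\xi\in(0,1)$,
\begin{align}
\label{eq:cut1}
\En^*&\geq\frac{\ln2}{L}\Big(j-\frac{j\muR N}{\lfloor N/j\rfloor}\Big),\\
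\label{eq:cut2}
\En^*&\geq \xi\,(1-\muR-\xi L\muT)\ln2 .
\end{align}
\end{lemma}

If $s<12$, take $j=1$. The bracket in \eqref{eq:cut1} is then $1-\muR\geq(1-\muR)s/12$. If $s\geq12$, take $j=\lfloor s/4\rfloor\geq s/6$. Then $\lfloor N/j\rfloor\geq3N/(4j)$ and $j\muR\leq1/4$, so the bracket is at least $2j/3\geq s/9$. Since $1-\muR\geq\theta/2$, both cases give
\begin{equation}
\label{eq:first}
\En^*\geq\frac{\theta s}{24L}\ln2 .
\end{equation}
If $\lambda<L$, then $L\muT=\theta\lambda$, and \eqref{eq:cut2} with $\xi=1/(4\lambda)$ gives $\En^*\geq\theta\ln2/(16\lambda)$. If $\lambda=L$, then \eqref{eq:first} gives $\En^*\geq\theta\ln2/(24\lambda)$. Averaging with \eqref{eq:first} and using $(\ln2)/48>1/70$ proves \eqref{eq:lower}, and with it Theorem \ref{th:general}.

\section{Caches at the Transmitters Only: Proof of Theorem \ref{th:tx_only}}
\label{sec:tx_only}

\subsection{Achievability of Theorem \ref{th:tx_only}}

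For $\lambda=1$, each transmitter stores a distinct fraction $1/L$ of every file. The transmitters take turns broadcasting their parts of the requested files at vanishing SNR, at a cost approaching $\ln2$ per bit sent. Hence $\En^*\leq s\ln2$.

For \eqref{eq:tx_only}, we add a preliminary step that creates noiseless side information at low SNR. This is possible because the signals of this step can be prepared before the demands are known.

\subsubsection{Placement Phase}
Half of the memory holds the tree of Section \ref{sec:placement}, built with $\lambda/2$ in place of $\lambda$, with $m_0$ the least power of two satisfying $m_0\geq L$, and with $r=\lfloor\log(2L)\rfloor\leq\lambda/2$.

Choose $\varepsilon>0$ and $R'>0$, depending only on $\eta$, such that
\begin{equation}
\label{eq:eps}
R'<\log\Big(1+\frac{\varepsilon}{1+\varepsilon^2}\Big),\qquad\frac{\varepsilon(1+\varepsilon)}{R'}<(1+\eta)\ln2 .
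\end{equation}
This is possible for all small $\varepsilon$. Put $q=L$ and $\kappa=\lceil s/L\rceil$, index the transmitters by $\Z_L$, and define $\omega$ and $\mathcal{C}$ as in the proof of Lemma \ref{lem:merge}. Split each leaf's share of each file $W_d$ into equal pieces $W_d[\mathbf{c}]$, $\mathbf{c}\in\Z_L^\kappa$.

For each leaf, each file $d$ and each $\mathbf{c}\in\mathcal{C}$, encode the $L$ pieces $W_d[\mathbf{c}+l\mathbf{1}]$ into codewords $\mathbf{z}_l$, using independent $\CN(0,1)$ codebooks of rate $R'$. Form
\begin{equation}
\nonumber
\mathbf{V}_i=\frac{1}{\sqrt L}\sum_{l\in\Z_L}\omega^{-li}\,\mathbf{z}_l,\qquad i\in\Z_L .
\end{equation}
Apply Lemma \ref{lem:wz} to $\mathbf{V}_i$ with $\sigma^2=\tau=1$, $D=\varepsilon$ and rate $\log(2+1/\varepsilon)$. Transmitter $i$ stores the label, from which it recovers $\mathbf{U}_i$ using $\mathbf{S}=\mathbf{0}$. Altogether, the labels occupy the space of $\log(2+1/\varepsilon)/R'$ copies of the library, spread evenly over the transmitters. They fit in the other half of the memory if we set $\lambda_\eta=2\log(2+1/\varepsilon)/R'$.

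\subsubsection{Delivery Phase}
Group the receivers by demand, and give the at most $s$ groups distinct labels $(u,v)\in[\kappa]\times\Z_L$. For each leaf, each requested file $d$ and each $\mathbf{c}\in\mathcal{C}$, transmitter $i$ sends $\sqrt{\varepsilon/L}\,\mathbf{U}_i$. Its gain to group $(u,v)$ is chosen as $\omega^{li}$, where $l=v-c_u$. By Lemma \ref{lem:wz}, up to a vanishing total variation distance, each member of this group observes $\sqrt\varepsilon\,\mathbf{z}_l$ in independent Gaussian noise of variance $1+\varepsilon^2$. By \eqref{eq:eps}, it decodes $W_d[\mathbf{c}+l\mathbf{1}]$.

Group $(u,v)$ now knows all pieces of the requested files whose index has $u$-th coordinate $v$. The leaves can therefore form the messages \eqref{eq:xor}, with groups in place of single receivers. After adding empty groups, they hold an $(m_0,1)$-pattern, which is delivered by Lemma \ref{lem:tree}.

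\subsubsection{Achievable Energy per Bit}
Each channel use of the preliminary step costs $\varepsilon(1+\varepsilon)$ and accounts for $LR'$ bits of one requested file. By \eqref{eq:eps}, this step costs less than $(1+\eta)(s/L)\ln2$ per bit. In Lemma \ref{lem:tree} we have $\Gamma_0\leq m_0<2L$, and hence $\Gamma_0^{2/(r+1)}\leq4$. The rest of the delivery thus costs at most $16800\,(2+2\log^3(2L)/\lambda)$. Together with Lemma \ref{lem:select}, this proves the upper bound in \eqref{eq:tx_only}.

\subsection{Converse of Theorem \ref{th:tx_only}}

The lower bound in \eqref{eq:tx_only} is \eqref{eq:cut1} with $j=s$. It remains to treat $\lambda=1$. Write $\mathcal{P}$ for all transmitter caches, and $\mathcal{P}_{-\ell}$ for all but the $\ell$-th. Every file is decodable from $\mathcal{P}$, so $H(\mathcal{P})\geq NF-o(F)$. As each cache has $NF/L$ bits, it follows that $H(\mathcal{P}_\ell|\mathcal{P}_{-\ell})\geq NF/L-o(F)$.

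Fix demands for a set $\mathcal{S}$ of $s$ distinct files. By the chain rule,
\begin{align}
\nonumber
\sum_{\ell}H(W_{\mathcal{S}}|\mathcal{P}_{-\ell})
&\geq\sum_{\ell}\big[H(\mathcal{P}_\ell|\mathcal{P}_{-\ell})-H(\mathcal{P}_\ell|\mathcal{P}_{-\ell},W_{\mathcal{S}})\big]\\
\label{eq:one_copy}
&\geq NF-H(\mathcal{P}|W_{\mathcal{S}})-o(F)\;\geq\; sF-o(F).
\end{align}
Now consider an observer that knows $\mathcal{P}_{-\ell}$, the channel matrices, and the sequence $X_\ell(t)+Z(t)$ with i.i.d. $\CN(0,1)$ noise. For each $k$, it can multiply this sequence by $g_{k\ell}(t)$ and add the contributions of the other transmitters. The result has the same joint law with the library and the channel matrices as $Y_k$. The observer can hence decode $W_{\mathcal{S}}$, and Fano's inequality gives $H(W_{\mathcal{S}}|\mathcal{P}_{-\ell})\leq PT/\ln2+o(F)$. Substituting in \eqref{eq:one_copy} yields $LP/R\geq s\ln2$, which completes the proof of Theorem \ref{th:tx_only}.

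\section{Conclusions}

We have shown that overlapping transmitter caches can save far more energy than their beamforming gain suggests, which answers the conjecture of \cite{HND18b} in the negative. With logarithmically many copies of the library, the minimum energy per bit is $\theta(s/L+1/\lambda)$ up to a polylogarithmic factor. In sufficiently loaded networks it is within a constant factor of that of full cooperation. In overloaded networks without receiver caches, polylogarithmically many copies make the ratio tend to one.

Two gaps remain. For bounded $\lambda>1$, our general bounds still differ by a power of $\Gamma$, and we do not know the correct exponent. For lightly loaded networks, we do not know whether the logarithmic factors are necessary. We also stress that, like the schemes of \cite{HND18b}, ours wait for rare channel states. This is free in the limit that defines $\En^*$, but it makes the rates very small. Determining how much of the gain survives at a given spectral efficiency is a natural next question.

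\appendices

\section{Proof of Lemma \ref{lem:select}}
\label{app:select}

Fix $\varepsilon>0$. We emulate one use of a prescribed matrix $\mathbf{G}$ exactly, with $1+\varepsilon$ times the energy. For a small $\phi>0$, consider the $2L$ matrices obtained from $\mathbf{G}$ by rotating the phases of one column by $+\phi$ or $-\phi$. Let $\mathbf{g}_k$ be the $k$-th row of $\mathbf{G}$, and stack the $k$-th rows of these matrices into a $2L\times L$ matrix $\mathbf{A}_k$.

The two rows associated with column $\ell$ differ by a nonzero multiple of the $\ell$-th unit vector, so $\mathbf{A}_k$ has rank $L$. The sum of its rows is $(2L-2+2\cos\phi)\mathbf{g}_k$. For small $\phi$, the equation $\mathbf{w}^{\mathsf T}\mathbf{A}_k=\mathbf{g}_k$ therefore has a solution with
\begin{equation}
\label{eq:norm}
\|\mathbf{w}\|^2<\frac{1+\varepsilon}{2L}.
\end{equation}
The least-norm solution is continuous in $\mathbf{A}_k$ at matrices of rank $L$. Hence the $2L$ matrices have open neighborhoods $\mathcal{O}_1,\ldots,\mathcal{O}_{2L}$ such that, for any choice of one matrix from each, every receiver still has a solution satisfying \eqref{eq:norm}.

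To emulate the input $\mathbf{x}$, the transmitters stay silent until the channel enters $\mathcal{O}_1$, and then send $\sqrt{(1+\varepsilon)/(2L)}\,\mathbf{x}$. They do the same for $\mathcal{O}_2,\ldots,\mathcal{O}_{2L}$. Receiver $k$ combines its $2L$ observations using $\mathbf{w}$ and rescales. It obtains $\mathbf{g}_k\mathbf{x}$ plus noise which, given the channel matrices, is Gaussian with a known variance below one. Adding independent noise makes this variance exactly one. The emulated channel is then that of the selectable network, and transmitter $\ell$ has spent $(1+\varepsilon)|x_\ell|^2$.

Only finitely many neighborhoods are used, and each has positive probability. The $O(F)$ emulations thus finish within $T=CF$ channel uses with probability tending to one, for every sufficiently large constant $C$. The rate $1/C$ is then achievable at power $P=(1+\varepsilon)\En/(LC)$. Letting $C\to\infty$ and $\varepsilon\to0$ proves the lemma.

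\section{Proof of Lemma \ref{lem:wz}}
\label{app:wz}

We combine rejection sampling with random binning; see \cite{HJMR10,LA21} for closely related constructions. Put $I=\log(1+\sigma^2/D)$ and fix a small $\delta>0$. Let $\Pi=\CN(0,(\sigma^2+D)\mathbf{I}_n)$, and let $f(\cdot|\mathbf{v})$ be the density of $\CN(\mathbf{v},D\mathbf{I}_n)$ with respect to $\Pi$.

The shared randomness consists of $2^{n(I+2\delta)}$ triples $(\mathbf{U}_j,T_j,M_j)$, with all entries independent. Here $\mathbf{U}_j\sim\Pi$, $T_j$ is uniform on $[0,1]$, and $M_j$ is a uniform $nR$-bit string. The encoder selects the first $j$ with $T_j\leq2^{-n(I+\delta)}f(\mathbf{U}_j|\mathbf{V})$, and outputs $\mathbf{U}_j$ with label $M_j$. If there is no such index, it selects $j=1$.

Define $\alpha(\mathbf{v})=\int\min\{f(\cdot|\mathbf{v}),2^{n(I+\delta)}\}\,d\Pi$. When $\mathbf{U}'\sim\CN(\mathbf{V},D\mathbf{I}_n)$, the variable $\log f(\mathbf{U}'|\mathbf{V})$ is a sum of $n$ i.i.d. terms of mean $I$. Hence $\alpha(\mathbf{V})\to1$ in probability. Given $\mathbf{V}=\mathbf{v}$, no index qualifies with probability at most $\exp(-\alpha(\mathbf{v})2^{n\delta})$. Otherwise, the output has density $\min\{f(\cdot|\mathbf{v}),2^{n(I+\delta)}\}/\alpha(\mathbf{v})$, whose total variation distance from $f(\cdot|\mathbf{v})$ is at most $1-\alpha(\mathbf{v})$. This proves the first part.

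For the second part, let
\begin{equation}
\nonumber
\mathcal{B}(\mathbf{S})=\big\{\mathbf{u}:\ \|\mathbf{u}-\mathbf{S}\|^2\leq n(\tau+D)2^{\delta},\ \ \|\mathbf{u}\|^2\geq n(\sigma^2+D)(1-\delta)\big\}.
\end{equation}
By the first part and the law of large numbers, $\mathbf{U}\in\mathcal{B}(\mathbf{S})$ with probability tending to one. A ball of squared radius $nx$ in $\mathbb{C}^n$ has volume at most $(\pi ex)^n$. Bounding the density of $\Pi$ on $\mathcal{B}(\mathbf{S})$ therefore gives
\begin{equation}
\nonumber
\Pi(\mathcal{B}(\mathbf{S}))\leq\Big(\frac{\tau+D}{\sigma^2+D}\Big)^n(2e)^{n\delta}.
\end{equation}
The decoder looks for the unique index with the received label and with $\mathbf{U}_j\in\mathcal{B}(\mathbf{S})$. The labels are independent of the selection, and $\mathbf{S}$ is independent of the shared randomness. The expected number of incorrect candidates is thus at most
\begin{equation}
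\nonumber
2^{-nR}\,2^{n(I+2\delta)}\Big(\frac{\tau+D}{\sigma^2+D}\Big)^n(2e)^{n\delta}
=2^{-n\left(R-\log(1+\tau/D)-(3+\log e)\delta\right)},
\end{equation}
which vanishes for small $\delta$.

\section{Proof of Lemma \ref{lem:converse}}
\label{app:converse}

Let $R$ be achievable at power $P$, and put $\En=LP/R$. Each delivery uses a total energy of at most $\En F$. It suffices to prove both bounds for $\En$. All information quantities below are conditioned on the channel matrices, which are independent of the library.

\subsection{Proof of \eqref{eq:cut1}}
Consider an observer of the $L$ signals $\tilde Y_\ell(t)=X_\ell(t)+\tilde Z_\ell(t)$, with i.i.d. $\CN(0,1/L)$ noise. The combination $\sum_\ell g_{k\ell}(t)\tilde Y_\ell(t)$ has the same joint law with the library and the channel matrices as $Y_k(t)$. Given $\mathcal{U}_k$, the observer can therefore decode $W_{d_k}$. The information it gains from one delivery is at most
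\begin{equation}
\nonumber
\sum_{t,\ell}\log\big(1+L\,\mathbb{E}|X_\ell(t)|^2\big)\leq\frac{L\En F}{\ln2}.
\end{equation}
Give the observer the caches of $j$ receivers. Run $B=\lfloor N/j\rfloor$ deliveries, with independent fading and noise, in which these receivers request $jB$ distinct files. Fano's inequality gives
\begin{equation}
\nonumber
jBF\leq j\muR NF+B\,\frac{L\En F}{\ln2}+o(F),
\end{equation}
and \eqref{eq:cut1} follows.

\subsection{Proof of \eqref{eq:cut2}}
Run $N$ deliveries, with independent fading and noise, in which receiver $1$ requests each file once. Let $\mathbf{Y}$ collect its outputs. Let $\mathcal{J}$ be a random set, independent of everything else, that contains each transmitter independently with probability $\xi$. Since $H(\mathcal{P}_{\mathcal{J}}|\mathcal{J})\leq\xi L\muT NF+o(F)$, Fano's inequality gives
\begin{equation}
\label{eq:fano}
NF\leq\muR NF+\xi L\muT NF+I(W;\mathbf{Y}\,|\,\mathcal{U}_1,\mathcal{P}_{\mathcal{J}},\mathcal{J})+o(F).
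\end{equation}
In any channel use, the noiseless signal $S=\sum_\ell g_{1\ell}X_\ell$ has the estimate $\hat S=\xi^{-1}\sum_{\ell\in\mathcal{J}}g_{1\ell}X_\ell$, which is determined by the conditioning variables. The membership indicators are independent, so
\begin{equation}
\nonumber
\mathbb{E}|S-\hat S|^2=\frac{1-\xi}{\xi}\sum_\ell\mathbb{E}|X_\ell|^2 .
\end{equation}
Each channel use contributes at most $\log(1+\mathbb{E}|S-\hat S|^2)$ to the mutual information in \eqref{eq:fano}. That information is hence at most $N\En F/(\xi\ln2)$. Dividing \eqref{eq:fano} by $NF$ and letting $F\to\infty$ gives \eqref{eq:cut2}.

\end{document}
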